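\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Hy}{\mathbb H}
\newcommand{\pa}{\partial}
\newcommand{\K}{{\bf K}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cH}{\mathcal H}
\newcommand{\fr}{\mathfrak}
\newcommand{\pf}{\noindent{\it Proof}: }
\newcommand{\qed}{\hspace*{\fill}Q.E.D.\medskip}
\title{\large\bf Fundamental Groups of Finsler Space Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Finsler metrics of constant flag curvature depend on arbitrary functions, so they have no local model. We show that in nonpositive curvature their topology is nevertheless the classical one. A forward complete Finsler manifold of constant flag curvature $\K\le 0$ is homotopy equivalent to a complete Riemannian space form of the same dimension and curvature, provided that its fundamental group is finitely generated when $\K<0$. We also determine which finitely generated groups occur for non-Riemannian metrics with $\K=-1$. They are exactly the torsion-free Kleinian groups of the second kind. We assume neither reversibility, nor projective flatness, nor any bound on the Cartan torsion.
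\end{abstract}

\section{Introduction}

The space form problem asks which manifolds carry a complete metric of constant curvature. In Riemannian geometry, the Killing--Hopf theorem reduces it to the study of discrete groups of isometries of three model spaces. This reduction rests on local uniqueness, which fails in Finsler geometry. It already fails for metrics with straight geodesics, the smooth solutions of Hilbert's Fourth Problem. Z.~Shen \cite{Sh1} constructed such metrics of constant flag curvature from two functions on one tangent space, and the local classification was completed in \cite{Li,LLZ}. Without straight geodesics there are many more solutions \cite{BRS,Br}.

Global results in nonpositive curvature have needed extra hypotheses. H.~Akbar-Zadeh \cite{AZ} proved that a closed Finsler manifold is Riemannian if $\K=-1$, and locally Minkowskian if $\K=0$. His argument extends to complete metrics under growth conditions on the Cartan torsion \cite{BCS}, but the non-Riemannian Hilbert metrics violate these conditions. B.~Li and W.~Zhao \cite{LZ} classified the forward complete projectively flat metrics with $\K=0$ or $-1$. E.~Soci\'e-M\'ethou \cite{SM} showed that a smooth strongly convex Hilbert geometry with noncompact automorphism group is hyperbolic space. To our knowledge, it was not known which fundamental groups occur in general.

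In this paper we solve the space form problem in nonpositive curvature up to homotopy.

\begin{thm}\label{thm1}
Let $(M,F)$ be a forward complete Finsler manifold of dimension $n\ge2$ with constant flag curvature $\K\le0$. If $\K<0$, assume that $\pi_1(M)$ is finitely generated. Then $M$ is homotopy equivalent to a complete $n$-dimensional Riemannian manifold of constant curvature $\K$.
\end{thm}

For example, no infinite group with property (T) is the fundamental group of such a manifold, in any dimension.

In negative curvature we can say exactly when the metric must be Riemannian. A discrete group of isometries of $\Hy^n$ is {\it of the second kind} if its limit set is not the whole sphere at infinity.

\begin{thm}\label{thm2}
Let $\Gamma$ be a finitely generated group and $n\ge2$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\Gamma$ is the fundamental group of an $n$-manifold with a forward complete non-Riemannian Finsler metric of flag curvature $-1$.
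\item[(b)] $\Gamma$ is isomorphic to a torsion-free discrete group of isometries of $\Hy^n$ of the second kind.
\end{enumerate}
\end{thm}

The implication (b)$\Rightarrow$(a) comes from the following construction. It also shows that Theorem \ref{thm1} cannot hold up to isometry.

\begin{thm}\label{thm3}
Let $\Gamma$ be a torsion-free discrete group of isometries of $\Hy^n$ of the second kind. Then $\Hy^n/\Gamma$ carries a non-Riemannian Finsler metric with $\K=-1$ which is forward and backward complete and equals the hyperbolic metric outside an embedded half-space.
\end{thm}

The implication (a)$\Rightarrow$(b) extends Akbar-Zadeh's theorem to open manifolds under a purely topological hypothesis.

\begin{cor}\label{cor1}
Let $M^n$, $n\ge3$, be homotopy equivalent to a complete hyperbolic $n$-manifold $N$ of finite volume. Then every forward complete Finsler metric on $M$ with $\K=-1$ is Riemannian and isometric to $N$.
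\end{cor}

We do not determine the diffeomorphism type of $M$ in Theorem \ref{thm1}. Nor do we treat infinitely generated groups when $\K<0$, or positive curvature.

The difficulty is that $F$ is uncontrolled at infinity. The only available bound is that $F$ looks the same at all points of an orbit of $\pi_1(M)$. We therefore study limits of geodesics issuing from distant orbit points. They define a compact set $\Lambda$ of directions, and along each of them $F$ is osculated by a Riemannian metric of constant curvature. When $\K=-1$, each direction in $\Lambda$ also gives a finite-dimensional Lie algebra of vector fields on the universal cover. If the group has one end, then $\Lambda$ is connected, and Sard's theorem shows that all these Lie algebras coincide. The adjoint action gives the required representation.

Several ideas are borrowed. The vanishing of invariants that grow along the geodesic flow is Akbar-Zadeh's argument. It is used systematically for Anosov flows on closed manifolds in \cite{Ka,BFL}. Killing generators are due to Singer and Nomizu \cite{Si,No}, and the growth argument for $\K=0$ is Milnor's \cite{Mi}. The construction in Theorem \ref{thm3} is suggested by Bryant's use of Zoll surfaces \cite{Br} and by the Lorentzian Zoll surfaces of Mounoud and Suhr \cite{MS}.

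\section{Preliminaries}

Manifolds are connected. Finsler metrics are smooth and strongly convex off the zero section, and need not be reversible. We refer to \cite{BCS,Sh2} for the facts recalled here, and to \cite{Ra,Wo} for discrete groups. Put $m=n-1$, and scale so that $\K=0$ or $-1$.

Let $X$ be the universal cover of $M$. Let $\Sigma$ be its unit tangent bundle, $G$ the generator of the geodesic flow, and $g_y$ the fundamental tensor. Let $E\to\Sigma$ be the Euclidean bundle whose fiber at $y$ is the $g_y$-orthogonal complement of $y$. Horizontal and vertical lifts $w\mapsto w^H,w^V$ give
\[ T\Sigma=\R G\oplus E^H\oplus E^V. \]
The Hilbert form $\omega$ equals $1$ on $G$ and vanishes on $E^H\oplus E^V$. The form $d\omega$ vanishes on $E^H$ and on $E^V$, and pairs them by $\pm g$.

The covariant derivative $D$ along geodesics preserves $g$. A normal Jacobi field satisfies $D^2J+\K J=0$, and $J^H+(DJ)^V$ is invariant under the flow. The Cartan torsion ${\bf C}=\frac12\pa g_y/\pa y$ is a tensor on $E$, and
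\begin{equation}\label{cartan}
D^2{\bf C}+\K{\bf C}=0 .
\end{equation}

By the Cartan--Hadamard theorem, $X$ is contractible, and there is a unique geodesic from any point $x$ to any other point. Hence $M$ is aspherical and $\pi_1(M)$ is torsion-free. Let $Y^x$ be the unit field of the geodesics issuing from $x$, and put $g^x=g_{Y^x}$. In polar coordinates about $x$,
\begin{equation}\label{polar}
g^x=dr^2+{\rm sn}(r)^2\,h_x .
\end{equation}
Here ${\rm sn}(r)=r$ or $\sinh r$, and $h_x$ is the metric induced by $g_y$ on the indicatrix $\Sigma_x$.

We need a form of Sard's theorem. For a compact subset $\Lambda$ of a manifold and $\eta\in\Lambda$, let $T_\eta\Lambda$ be the intersection of the kernels of $df_\eta$, where $f$ runs over the smooth functions vanishing on $\Lambda$ near $\eta$. A map from $\Lambda$ to a manifold is {\it stationary} if it is locally the restriction of a smooth map whose differential vanishes on every $T_\eta\Lambda$.

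\begin{lem}\label{sard}
If $\Lambda$ is connected, every stationary map on $\Lambda$ is constant.
\end{lem}
\pf It suffices to treat a real function $f$. Let $\Lambda_j$ be the set where $\dim T_\eta\Lambda=j$. Near a point of $\Lambda_j$, the set $\Lambda$ lies in a $j$-dimensional submanifold $N$. At each point of $\Lambda_j$ in this neighborhood we have $T_\eta\Lambda=T_\eta N$, so this point is critical for $f|_N$. Countably many such neighborhoods cover $\Lambda_j$. By Sard's theorem, $f(\Lambda)$ has measure zero. Being connected, it is a point. \qed

\section{Limit directions}

Fix $o\in X$ and put $\pa=\Sigma_o$, with the metric $h_o$.

\begin{lem}\label{fol}
The distribution on $\Sigma$ spanned by $G$ and the vectors $w^H+\sqrt{-\K}\,w^V$ is integrable. Its leaves are the graphs of unit vector fields $Y_\eta$ on $X$, smoothly parametrized by $\eta=Y_\eta(o)\in\pa$. If $d(x_i,o)\to\infty$ and $Y^{x_i}(o)\to\eta$, then $Y^{x_i}\to Y_\eta$ smoothly on compact sets.
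\end{lem}
\pf On $\Sigma\times\R$ consider the distribution spanned by
\[ G-(\lambda^2+\K)\,\pa_\lambda,\qquad w^H+\lambda w^V\quad(w\in E). \]
By the Jacobi equation, the graph of $(Y^x,{\rm sn}'(r)/{\rm sn}(r))$ is an integral manifold. Thus for each $y\in\Sigma$ and all large $\lambda$, an integral manifold passes through $(y,\lambda)$. The Frobenius condition is polynomial in $\lambda$, so it holds everywhere.

The slice $\lambda=\sqrt{-\K}$ is a union of leaves. They are transverse to the compact fibers of $\Sigma\to X$. By Ehresmann's theorem they cover $X$, so they are graphs. The last assertion follows from the smooth dependence of leaves on initial conditions. \qed

Isometries of $X$ permute the leaves, and so act smoothly on $\pa$. Let $\Gamma$ be a nontrivial subgroup of $\pi_1(M)$. When $\gamma\to\infty$ in $\Gamma$, forward completeness gives $d(\gamma o,o)=d(o,\gamma^{-1}o)\to\infty$. The {\it limit set} $\Lambda\subset\pa$ of $\Gamma$ is the set of limits of $Y^{\gamma o}(o)$ as $\gamma\to\infty$. It is compact and nonempty. By Lemma \ref{fol}, it is $\Gamma$-invariant.

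\begin{lem}\label{ends}
If $\Gamma$ is finitely generated and has one end, then $\Lambda$ is connected. If $\Gamma$ has nontrivial center, then it fixes a point of $\Lambda$.
\end{lem}
\pf Fix $s\in\Gamma$ and a path from $o$ to $so$. Consider the geodesics from the points of the $\gamma$-translate of this path to $o$. Their lengths $L$ tend to infinity uniformly as $\gamma\to\infty$. The normal part $J$ of the variation field has $|J(0)|\le C$, by invariance and compactness, and $J(L)=0$. Hence $|DJ(L)|\le C/{\rm sn}(L)$, and
\begin{equation}\label{close}
{\rm dist}\big(Y^{\gamma so}(o),Y^{\gamma o}(o)\big)\to0\qquad(\gamma\to\infty).
\end{equation}

Suppose $\Lambda$ splits into two nonempty closed sets. Outside a finite set, each vertex $\gamma$ of the Cayley graph has $Y^{\gamma o}(o)$ close to one of them. By (\ref{close}), adjacent vertices are close to the same one. So $\Gamma$ has at least two ends.

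If $z\neq1$ is central, let $\eta$ be a limit of $Y^{z^{k_i}o}(o)$ with $k_i\to\infty$. Then $s\eta=\lim Y^{z^{k_i}so}(o)=\eta$ by (\ref{close}). \qed

Write $g_\eta=g_{Y_\eta}$, and let $\mathbb M$ be $\R^n$ or $\Hy^n$, according to $\K$.

\begin{lem}\label{dev}
For $\eta\in\Lambda$, the metric $g_\eta$ has constant curvature $\K$, and its developing map ${\rm dev}:X\to\mathbb M$ is injective. The points ${\rm dev}(\gamma o)$ are uniformly separated. For each $s\in\Gamma$, the distance from ${\rm dev}(\gamma o)$ to ${\rm dev}(\gamma so)$ is bounded independently of $\gamma$. If $\Gamma$ fixes $\eta$, it is isomorphic to a discrete group of isometries of $\mathbb M$.
\end{lem}
\pf By Lemma \ref{fol}, $g_\eta$ is a smooth local limit of metrics $g^{x_i}$ with $x_i\in\Gamma o$. By (\ref{polar}), each of these is isometric to the one metric $dr^2+{\rm sn}(r)^2h_o$. As $r\to\infty$, its balls of any fixed radius converge smoothly to balls of $\mathbb M$. We obtain embeddings of an exhaustion of $X$ into $\mathbb M$ which subconverge to a local isometry of $g_\eta$. A local diffeomorphism that is a $C^1$ limit of injective maps is injective.

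Over a compact subset of $X$, all the $g_y$ are uniformly equivalent. The same constants work on its $\Gamma$-translates. This gives the upper bound. It also gives $\delta>0$ such that the $g_\eta$-balls of radius $\delta$ about the points $\gamma o$ are disjoint and relatively compact. They develop onto disjoint balls of radius $\delta$. If $\Gamma$ fixes $\eta$, it preserves $g_\eta$, and its holonomy is faithful and discrete by the separation. \qed

\section{$\K=0$}

We use Bieberbach's theorems in the following form \cite{Wo}. A discrete group of isometries of $\R^n$ is finitely generated and virtually abelian of rank at most $n$. A torsion-free group that is virtually $\mathbb Z^r$ acts freely and properly by isometries on $\R^r$. It has a normal abelian subgroup whose index is bounded in terms of $r$.

\medskip
\noindent{\it Proof of Theorem \ref{thm1} for $\K=0$}: Let $\Gamma\ne1$ be a finitely generated subgroup of $\pi_1(M)$. By Lemma \ref{dev}, a word ball of radius $R$ injects into a separated subset of a Euclidean ball of radius $CR$. Thus $\Gamma$ has polynomial growth. By Gromov's theorem \cite{Gr}, it has a nilpotent subgroup of finite index. By Lemmas \ref{ends} and \ref{dev}, this subgroup is a discrete Euclidean group. So $\Gamma$ is virtually abelian of rank at most $n$, with a normal abelian subgroup of index at most $N=N(n)$.

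Now fix $z\ne1$ in $\pi_1(M)$. The centralizer of $z^{N!}$ has index at most $N$ in every finitely generated subgroup containing $z$, hence also in $\pi_1(M)$. By Lemmas \ref{ends} and \ref{dev}, this centralizer is a discrete Euclidean group. Therefore $\pi_1(M)$ is virtually $\mathbb Z^r$ with $r\le n$, and it is the fundamental group of a complete flat $n$-manifold. Both manifolds are aspherical, so they are homotopy equivalent. \qed

\section{Invariants along limit leaves}

In this section and the next two, $\K=-1$.

Put $U(w)=w^H+w^V$ and $S(w)=w^H-w^V$. The geodesic flow sends $U(w)$ to $e^tU(w_t)$ and $S(w)$ to $e^{-t}S(w_t)$, where $w_t$ is parallel. Extend $D$ to a connection on $E$ as follows. The derivative of a section $w$ along $U(a)$ is the $S$-component of $[U(a),S(w)]$. Its derivative along $S(a)$ is the $U$-component of $[S(a),U(w)]$. Replace this connection by its metric part. The result is invariant under isometries and under the local geodesic flow.

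Let $\cP\to\Sigma$ be the bundle of orthonormal frames of $E$. Let $\pi:\cP\to X$ be the projection, and let $q:\cP\to\pa$ send a frame to its leaf. Horizontal lifts and infinitesimal rotations give a parallelism of $\cP$:
\[ Z_\zeta=tG+U_u+S_v+R,\qquad \zeta=(t,u,v,R)\in\fr w:=\R\oplus\R^m\oplus\R^m\oplus\fr{so}(m). \]
Define the structure function $c$ by $[Z_\alpha,Z_\beta]=Z_{c(\alpha,\beta)}$. We have
\begin{equation}\label{br}
[G,U_u]=-U_u,\qquad[G,S_v]=S_v,\qquad[G,R]=0,\qquad\omega([U_u,S_v])=\pm2\langle u,v\rangle .
\end{equation}
The rotations act on $u$ and $v$ in the standard way.

Let $\cA_j$ be the space of smooth $\Gamma$-invariant functions on $\cP$ with $Gf=jf$. We say that they have {\it weight} $j$. Let $\cA$ be the sum of the $\cA_j$, $j\in\mathbb Z$. Every $f\in\cA$ is bounded over the orbit $\Gamma o$. By (\ref{br}), $U_u$ lowers the weight by one, $S_v$ raises it by one, and rotations preserve it.

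Give $U,S,G,R$ the weights $-1,1,0,0$. By the Jacobi identity, the $Z_k$-component of $[Z_i,Z_j]$ has weight $w_i+w_j-w_k$. Put
\[ \cP_\eta=q^{-1}(\eta),\qquad\cQ=q^{-1}(\Lambda). \]

\begin{lem}\label{neg}
Functions of negative weight vanish on $\cQ$.
\end{lem}
\pf A frame $p\in\cQ$ is a limit of frames $p_i$ over $Y^{x_i}(\pi p)$, with $x_i\in\Gamma o$ and $L_i=d(x_i,\pi p)\to\infty$. Flowing back to $x_i$ gives $|f(p_i)|\le Ce^{jL_i}$ for $f\in\cA_j$. \qed

Fix $\eta\in\Lambda$. By Lemma \ref{neg}, $[U_u,U_{u'}]=0$ on $\cP_\eta$. So $E$ is flat along the leaf. A parallel frame gives $g_\eta$-orthonormal fields $Y_\eta,e_1,\dots,e_m$ on $X$ with $[Y_\eta,e_a]=-e_a$ and $[e_a,e_{a'}]=0$. Since $X$ is simply connected, there is a map $(b,\phi):X\to\R\times\R^m$, vanishing at $o$, such that
\[ Y_\eta=\pa_b,\qquad e_a=e^{-b}\pa_{\phi^a},\qquad g_\eta=db^2+e^{2b}|d\phi|^2 . \]
This is a developing map, so it is injective by Lemma \ref{dev}. We write $b_\eta$ for $b$ when $\eta$ varies.

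Thus $\cP_\eta$ is an open subset of the similarity group
\[ \cH_\eta=\{(b,\phi,A)\}=\R\times\R^m\times O(m), \]
and $G=\pa_b$ and $U_u=e^{-b}(Au)\cdot\pa_\phi$ are left-invariant fields. By Lemma \ref{neg}, each $f\in\cA_j$ has on $\cP_\eta$ the form
\begin{equation}\label{poly}
f=e^{jb}f^\flat(\phi,A),\qquad f^\flat\ \text{a polynomial in $\phi$ of degree at most }j .
\end{equation}
We use (\ref{poly}) to extend every function in $\cA$, including the components of $c$, to all of $\cH_\eta$. Identities between these functions persist, and the extension commutes with $G$, $U_u$ and $O(m)$.

The $S$-component of $[U_u,S_v]$ has weight $-1$. Hence $q_*S_v\in T_\eta\pa$ is constant along $U_u$ on $\cP_\eta$. By (\ref{br}), it grows like $e^b$ along $G$. At $o$ we have $q_*S(w)=-2w$. Therefore
\begin{equation}\label{size}
|q_*S_v|=2e^b|v|\quad\text{on }\cP_\eta .
\end{equation}
Since $\Gamma$ preserves $S_v$, it follows that
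\begin{equation}\label{ratio}
d(\gamma^{-1})_\eta:T_\eta\pa\to T_{\gamma^{-1}\eta}\pa\quad\text{is a similarity of ratio }e^{-b_\eta(\gamma o)} .
\end{equation}

\begin{lem}\label{elem}
Suppose that $\Gamma$ is virtually nilpotent, or that $\Lambda$ is a point. Then $\Gamma$ is virtually abelian and is isomorphic to a discrete group of the second kind.
\end{lem}
\pf By Lemma \ref{ends}, a subgroup of finite index fixes a limit direction $\eta$. It preserves $g_\eta$ and $\pa_b$. By Lemma \ref{dev}, it is a discrete group of isometries of $\Hy^n$ fixing a point at infinity. So it is virtually $\mathbb Z^r$ with $r\le m$. Then $\Gamma$ acts freely and properly by isometries on $\R^m$, and hence on $\Hy^n$ with a single limit point. \qed

\begin{lem}\label{acc}
Suppose that $\Gamma$ is finitely generated and not virtually nilpotent. For every $\eta\in\Lambda$ there are $\gamma_i\in\Gamma$ and $\phi_0\in\R^m$ with $b(\gamma_io)\to+\infty$ and $\phi(\gamma_io)\to\phi_0$.
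\end{lem}
\pf Such a group grows faster than every polynomial \cite{Gr,DW}. It therefore satisfies the Sobolev inequalities of all dimensions \cite{CS}. In particular, for finitely supported $f$ and with $s$ running over a finite generating set,
\begin{equation}\label{sob}
|f(1)|^n\le C\sum_{\gamma,s}|f(\gamma s)-f(\gamma)|^n .
\end{equation}

Use the upper half-space coordinate $z=(\phi,e^{-b})$, and let $z_\gamma$ be the position of $\gamma o$. If the lemma fails, then by Lemma \ref{dev} each Euclidean ball contains only finitely many $z_\gamma$. Put $\psi=\log|z|$. The hyperbolic norm of $d\psi$ is $\varrho=e^{-b}/|z|$, and $\log\varrho$ is Lipschitz for the hyperbolic metric. So Lemma \ref{dev} gives
\[ |\psi(z_{\gamma s})-\psi(z_\gamma)|\le C\varrho(z_\gamma). \]
The hyperbolic integral of $\varrho^n$ over a shell $\{i\le\psi\le i+1\}$ is the Euclidean integral of $|z|^{-n}$, which is independent of $i$. By separation, the sum of $\varrho(z_\gamma)^n$ over each shell is uniformly bounded.

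Now take $f(\gamma)=\max\{0,\min\{1,2-\psi(z_\gamma)/N\}\}$. It has finite support and $f(1)=1$. The right side of (\ref{sob}) is $O(N^{1-n})$. Letting $N\to\infty$ gives a contradiction. \qed

Since invariants are bounded over $\Gamma o$, Lemma \ref{acc} and (\ref{poly}) give $f^\flat(\phi_0,\cdot)=0$ for every $f$ of positive weight. Thus {\it all functions of nonzero weight vanish at the points $(0,\phi_0,A)$ of $\cH_\eta$}. We call these points {\it centers}. They need not lie in $\cP_\eta$.

\section{Killing fields along the limit set}

In this section $\Gamma$ is finitely generated, has one end, and is not virtually nilpotent. By Lemmas \ref{ends} and \ref{elem}, $\Lambda$ is connected and infinite. We shall repeatedly use the following observation: a smooth function vanishing on $\cQ$ is annihilated by every vector whose image under $q_*$ lies in some $T_\eta\Lambda$.

\begin{lem}\label{type}
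For $\eta,\eta'\in\Lambda$ and $p\in\cH_\eta$, there is a center $p'\in\cH_{\eta'}$ such that $f(p)=f(p')$ for all $f\in\cA_0$.
\end{lem}
\pf By (\ref{poly}), a function of weight zero on $\cH_\eta$ depends only on $A$. Let $h\in\cA_0$ be $O(m)$-invariant, and let $h_0$ be the function on $\pa$ that it defines over $o$. Then $h-h_0\circ q$ vanishes on $\cQ$.

Take $\dot\eta\in T_\eta\Lambda$ and a frame in $\cP_\eta$ over $\gamma_io$, with $\gamma_i$ as in Lemma \ref{acc}. Choose $v$ with $q_*S_v=\dot\eta$ at this frame. By (\ref{size}),
\[ |dh_0(\dot\eta)|=|S_vh|\le C|v|\le Ce^{-b(\gamma_io)}|\dot\eta|\longrightarrow0 . \]
By Lemma \ref{sard}, $h$ is constant on $\cQ$.

Apply this to the $O(m)$-averages of $\Psi(f_1,\dots,f_r)$, where $f_i\in\cA_0$ and $\Psi$ is any smooth function. It follows that $(f_1,\dots,f_r)$ has the same image on $\cH_\eta$ and on $\cH_{\eta'}$. Compactness of $O(m)$ gives one $A'$ that works for all of $\cA_0$. \qed

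For $p\in\cH_\eta$, define the space of {\it Killing generators}
\[ \fr k_p=\{\zeta\in\fr w:\ (Z_\zeta f)(p)=0\ \text{ for all }f\in\cA\}. \]
Since $\cA$ is closed under the $Z_\zeta$, the space $\fr k_p$ is closed under $c_p$. The Jacobi identity for the parallelism reads
\begin{equation}\label{jac}
\sum_{\rm cyclic}\big\{Z_\alpha c(\beta,\zeta)+c(\alpha,c(\beta,\zeta))\big\}=0 .
\end{equation}
So $(\fr k_p,c_p)$ is a Lie algebra.

Define a connection on $T\cP=\cP\times\fr w$ by $\nabla_{Z_\alpha}\xi=[Z_\alpha,\xi]$ for constant $\alpha$. It is $O(m)$-invariant, and its torsion is $c$. Directly from the definition,
\begin{equation}\label{conn}
\nabla_{Z_\alpha}df=d(Z_\alpha f),\qquad {\rm Curv}(Z_\alpha,Z_\beta)\xi=-\xi\big(c(\alpha,\beta)\big).
\end{equation}
Thus the curvature annihilates $\fr k$. By (\ref{jac}), $\nabla c$ vanishes on pairs of elements of $\fr k$. The connection along $\cP_\eta$, and these identities, extend to $\cH_\eta$.

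\begin{lem}\label{par}
The spaces $\fr k_p$ form a flat parallel subbundle over $\cH_\eta$. Its rank does not depend on $\eta\in\Lambda$. At a center,
\begin{equation}\label{grad}
\fr k_p=\fr u\oplus(\R G\oplus\fr m)\oplus\fr v,
\end{equation}
where $\fr u$, $\fr v$ and $\fr m$ consist of elements of the forms $U_u$, $S_v$ and $R$. Moreover, $\fr u$ and $\fr v$ are abelian, $[\fr u,\fr v]\subset\R G\oplus\fr m$, and $\fr v\ne0$. The dimensions of the summands do not depend on $\eta$.
\end{lem}
\pf Let $f\in\cA_j$. Then $\nabla_Gdf=j\,df$. Also $\nabla_{U_u}^idf=d(U_u^if)$ vanishes on $\cH_\eta$ for $i\ge j+2$, since its components have negative weight. Let $\xi$ be parallel along a trajectory of $G$ or $U_u$, and suppose it lies in $\fr k$ at one point. Then $df(\xi)$ is an exponential or a polynomial, all of whose derivatives vanish at that point. So $\xi$ stays in $\fr k$. Parallel transport along the rotation fields is the action of $O(m)$, which preserves $\fr k$. This proves that $\fr k$ is parallel, and it is flat by (\ref{conn}).

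At a center only the functions of weight zero survive. The equations for $\fr k_p$ separate into
\[ U_u\cA_1=0,\qquad R\cA_0=0,\qquad S_v\cA_{-1}=0 . \]
This gives (\ref{grad}), and the weights of $c$ give the stated brackets. The equations involve only the values of $\cA_0$ at $p$. By Lemma \ref{type}, the dimensions do not depend on $\eta$.

Finally, by Lemma \ref{sard}, some $T_\eta\Lambda$ contains a vector $\dot\eta\ne0$. Choose $p\in\cP_\eta$ and $v$ with $q_*S_v=\dot\eta$ at $p$. By Lemma \ref{neg}, $S_v\cA_{-1}$ vanishes at $p$. These functions have weight zero, so they also vanish at the center with the same $A$. Hence $\fr v\ne0$. \qed

Let $\fr k(\eta)$ be the space of $O(m)$-invariant parallel sections of $\fr k$ over $\cH_\eta$, or equivalently over $\cP_\eta$. With the bracket $-c$ it is a Lie algebra, isomorphic to each $\fr k_p$. Every $\xi\in\fr k(\eta)$ projects to a vector field $\pi_*\xi$ on $X$. The next proposition is the main step.

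\begin{prop}\label{main}
The map $\pi_*$ is an isomorphism from $\fr k(\eta)$ onto a Lie algebra $\fr g$ of vector fields on $X$ that does not depend on $\eta\in\Lambda$. In particular, $\Gamma$ acts on $\fr g$ by automorphisms. The inverse of $\pi_*$ depends continuously on $\eta$.
\end{prop}
\pf The fibers of $\pi$ are spanned by the constant fields $U_u-S_u$ and $R$. Consequently, for a vector $V$ tangent to such a fiber,
\begin{equation}\label{bott}
\pi_*\nabla_V\xi=V(\pi_*\xi),
\end{equation}
where the right side is the derivative of a map into a fixed space $T_xX$.

Suppose $\xi\in\fr k(\eta)$ and $\pi_*\xi=0$. Then $\xi=(0,u,-u,R)$. The equation $\nabla_G\xi=0$ gives $Gu=u$ and $Gu=-u$, so $u=0$. The $U$-component of the equation $\nabla_{U_{u'}}\xi=0$ then gives $R=0$. Thus $\pi_*$ is injective.

Extend $\xi,\xi'\in\fr k(\eta)$ off $\cP_\eta$ so that $\nabla\xi=\nabla\xi'=0$ at the points of $\cP_\eta$. There $[\xi,\xi']=-c(\xi,\xi')$. By (\ref{bott}), the two fields are projectable to first order there, so $\pi_*[\xi,\xi']=[\pi_*\xi,\pi_*\xi']$. Hence the image $\fr g_\eta$ is a Lie algebra isomorphic to $\fr k(\eta)$.

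It remains to vary $\eta$. The rank of $\fr k$ is constant on $\cQ$, so locally on $\cQ$ it is cut out by finitely many independent $df$. For $\eta$ in a small open subset of $\pa$, we can therefore choose smooth $O(m)$-invariant sections $\xi_1,\dots,\xi_d$ of $T\cP$ over $(o,\eta)$ which form a basis of $\fr k$ when $\eta\in\Lambda$. Extend them over each $\cP_\eta$ by parallel transport along a smooth family of paths from $o$ in the contractible manifold $X$. They are smooth in all variables, and they form a basis of $\fr k(\eta)$ when $\eta\in\Lambda$.

Let $\xi$ be one of them and let $\dot\eta\in T_\eta\Lambda$. Extend $\dot\eta$ to a vector field on $\pa$. Lift it to an $O(m)$-invariant field $V$ on $\cP$ with $\pi_*V=0$. We claim that $\nabla_V\xi\in\fr k(\eta)$.

For $f\in\cA$, the function $df(\xi)$ vanishes on $\cQ$, so $V(df(\xi))=0$ on $\cP_\eta$. By (\ref{conn}), $(\nabla_Vdf)(\xi)=0$ there. Hence $\nabla_V\xi$ lies in $\fr k$. Next let $W$ be a field tangent to the fibers of $q$. Then $[W,V]$ is also tangent to them, and
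\[ \nabla_W\nabla_V\xi=\nabla_V\nabla_W\xi+\nabla_{[W,V]}\xi+{\rm Curv}(W,V)\xi . \]
On $\cP_\eta$, the first term vanishes because $\nabla_W\xi=0$ on $\cQ$. The second vanishes because $\xi$ is parallel along $\cP_\eta$. The third vanishes by (\ref{conn}). This proves the claim. By (\ref{bott}), the derivative of the vector field $\pi_*\xi$ in the direction $\dot\eta$ belongs to $\fr g_\eta$.

By compactness, there is a finite set $B\subset X$ such that evaluation on $B$ is injective on every $\fr g_\eta$. We have shown that $\eta\mapsto\fr g_\eta|_B$ is a stationary map into a Grassmannian. By Lemma \ref{sard}, it is constant. The same holds after adding any point to $B$. Hence $\fr g_\eta$ is independent of $\eta$. Continuity follows from the smooth bases constructed above. \qed

\section{$\K=-1$}

We keep the hypotheses of the last section and identify $\fr g$ with (\ref{grad}) at a center. For $\zeta\in\fr g$, let $\xi\in\fr k(\eta)$ be the corresponding section. Since $\xi$ is parallel along $\cP_\eta$, the vector $\sigma_\eta(\zeta):=q_*\xi\in T_\eta\pa$ is constant there. The maps $\sigma_\eta$ are $\Gamma$-equivariant and continuous in $\eta$. By (\ref{size}), the $S$-component of $\xi$ has norm
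\begin{equation}\label{Scomp}
\tfrac12e^{-b}|\sigma_\eta(\zeta)| ,
\end{equation}
and this remains true on $\cH_\eta$. Thus $\ker\sigma_\eta=\fr u\oplus\R G\oplus\fr m$.

\begin{lem}\label{pair}
There are $u\in\fr u$ and $v\in\fr v$ with $\langle u,v\rangle\ne0$.
\end{lem}
\pf The pairing is determined by the values of $\cA_0$. So if the lemma fails at one center, it fails for all $\eta$, by Lemma \ref{type}. Suppose so. Then $[\fr u,\fr v]\subset\fr m$ by (\ref{br}). The expression $\langle[[u,v],u'],u''\rangle$ is symmetric in $u,u'$ and skew in $u',u''$, so it vanishes. Thus $[\fr u,\fr v]$ commutes with $\fr u$, and likewise with $\fr v$.

It follows that $\fr h=\fr u+\fr v+[\fr u,\fr v]$ is an ideal with $\fr h/[\fr h,\fr h]=\fr u\oplus\fr v$. It is the smallest ideal for which all adjoint operators of the quotient have imaginary spectrum. So it is determined by $\fr g$. An element $tG+R$ acts on the two summands with eigenvalues of real parts $-t$ and $t$. Hence the unordered pair of summands is also determined by $\fr g$.

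The subspace $\fr h_0=\fr h\cap\ker\sigma_\eta$ is the preimage of one of these two summands. It varies continuously with $\eta$, so it is constant, and therefore $\Gamma$-invariant. The norms $|\sigma_\eta(\cdot)|$ on the nonzero space $\fr h/\fr h_0$ are uniformly equivalent for $\eta\in\Lambda$. By equivariance and (\ref{ratio}),
\[ |b_\eta(\gamma o)-b_{\eta'}(\gamma o)|\le C\qquad(\gamma\in\Gamma,\ \eta,\eta'\in\Lambda). \]
By Lemma \ref{acc}, some $\gamma$ then satisfies $\|d(\gamma^{-1})\|\le\frac12$ on all of $\Lambda$. Cover $\Lambda$ by finitely many small subsets and iterate $\gamma^{-1}$. We obtain covers of $\Lambda$ by the same number of arbitrarily small sets. So $\Lambda$ is finite, a contradiction. \qed

\begin{lem}\label{rank}
The algebra $\fr g$ is reductive. It has exactly one noncompact simple ideal $\fr h$. This ideal contains $\fr u$ and $\fr v$, and it is isomorphic to $\fr{so}(k,1)$, where $2\le k=1+\dim\fr u\le n$.
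\end{lem}
\pf Put $\fr g_0=\R G\oplus\fr m$. Its elements act semisimply on $\fr g$, so those in the nilradical $\fr n$ are central. Every ideal is graded by ${\rm ad}\,G$.

Choose $u_0,v_0$ as in Lemma \ref{pair}. Then $[u_0,v_0]$ acts on $\fr u$ as a nonzero scalar plus a skew map, hence invertibly. If $u\in\fr u\cap\fr n$, then $[u,v_0]$ is central. So $[[u_0,v_0],u]=[[u,v_0],u_0]=0$, and $u=0$. In the same way, $\fr v\cap\fr n=0$.

The radical $\fr r$ satisfies $[G,\fr r]\subset\fr n$, so $\fr r\subset\fr g_0$. As an ideal, it then commutes with $\fr u$ and $\fr v$. As a solvable ideal of the reductive algebra $\fr g_0$, it commutes with $\fr g_0$. Hence $\fr r$ is central and $\fr g$ is reductive.

The operator ${\rm ad}\,G$ has eigenvalues $0,\pm1$, and the centralizer of $G$ is $\R G\oplus\fr m$ with $\fr m$ acting by skew maps. So the semisimple part of $\fr g$ has real rank one and only one positive restricted root. The simple algebras with these properties are the $\fr{so}(k,1)$, and the root has multiplicity $k-1$. \qed

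\begin{prop}\label{oneend}
Let $\Gamma\subset\pi_1(M)$ be finitely generated with one end. Then either $F$ is Riemannian, or $\Gamma$ is isomorphic to a discrete group of isometries of $\Hy^n$ of the second kind.
\end{prop}
\pf By Lemma \ref{elem}, we may assume that $\Gamma$ is not virtually nilpotent. Lemma \ref{rank} gives a homomorphism
\[ \rho:\Gamma\to{\rm Aut}(\fr h)={\rm Isom}(\Hy^k). \]
We show that it is proper. Suppose that $\rho(\gamma_i)$ is bounded, and fix $\eta\in\Lambda$ and $\zeta\in\fr h$. The section corresponding to $\zeta$ has the same norm at $(\gamma_io,\eta)$ as the section corresponding to $\rho(\gamma_i)^{-1}\zeta$ has at $(o,\gamma_i^{-1}\eta)$. This norm is bounded, by continuity and compactness of $\Lambda$.

We apply this to three elements. For $0\ne\zeta\in\fr v$, formula (\ref{Scomp}) bounds $b(\gamma_io)$ from below. If $\zeta\in\ker\sigma_\eta$, the section is tangent to $\cH_\eta$ and commutes with the left-invariant fields, so it is an infinitesimal similarity. For $0\ne u\in\fr u$, it is a translation in $\phi$, of norm $e^b|u|$. This bounds $b(\gamma_io)$ from above. Finally, $\fr h$ contains a multiple $G+R$ of $[u_0,v_0]$. It gives a dilation about $\phi_0$ combined with a rotation, whose $U$-component has norm at least $e^b|\phi-\phi_0|$. This bounds $\phi(\gamma_io)$.

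By Lemma \ref{dev}, there are only finitely many $\gamma_i$. Hence $\rho$ has discrete image and finite kernel, and the kernel is trivial since $\Gamma$ is torsion-free. If $k<n$, the inclusion ${\rm Isom}(\Hy^k)\subset{\rm Isom}(\Hy^n)$ finishes the proof.

Suppose $k=n$. Then $\fr u=\R^m$. Every function of weight one is therefore independent of $\phi$ on $\cH_\eta$, and it vanishes at the centers, so it vanishes on $\cQ$. By (\ref{cartan}), the components of ${\bf C}\pm D{\bf C}$ have weight $\pm1$. Thus ${\bf C}=0$ on $\cQ$. By Lemma \ref{sard}, $g_\eta$ is independent of $\eta\in\Lambda$. It is a $\Gamma$-invariant hyperbolic metric $g_*$, and by Lemma \ref{dev} its holonomy is faithful and discrete.

Each field $Y_\eta$, $\eta\in\Lambda$, develops to the field of geodesics issuing from one point at infinity. These points form an infinite closed invariant set, which therefore contains the limit set of the holonomy group. Suppose that this group is not of the second kind. Then the vectors $Y_\eta(o)$, $\eta\in\Lambda$, fill the unit sphere of $g_*$ at $o$. So $\Lambda=\pa$, the torsion ${\bf C}$ vanishes everywhere, and $F$ is Riemannian. \qed

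\noindent{\it Proof of Theorem \ref{thm2}, (a)$\Rightarrow$(b), and of Theorem \ref{thm1} for $\K=-1$}: If $F$ is Riemannian, Theorem \ref{thm1} is trivial, so assume that it is not. We may also assume $\pi_1(M)\ne1$. By the theorems of Grushko and Stallings \cite{St}, $\pi_1(M)$ is a free product of finitely many finitely generated groups $\Gamma_i$, each infinite cyclic or with one end. By Lemma \ref{elem} and Proposition \ref{oneend}, each $\Gamma_i$ can be realized as a torsion-free discrete group of the second kind.

We now use Klein's combination argument. Each $\Gamma_i$ has a closed round ball $B_i$ in the sphere at infinity whose translates are pairwise disjoint. Conjugate the groups so that the complements of the $B_i$ are small and pairwise disjoint. Each nontrivial element of $\Gamma_i$ maps $B_i$ into its complement. Hence every nontrivial reduced word moves the nonempty interior of $\bigcap B_i$ off itself. So the free product embeds as a discrete group $\Gamma'$ of the second kind. The aspherical manifolds $M$ and $\Hy^n/\Gamma'$ are homotopy equivalent. \qed

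\noindent{\it Proof of Corollary \ref{cor1}}: It suffices to show that every complete hyperbolic $n$-manifold $N'$ homotopy equivalent to $N$ has finite volume. Theorem \ref{thm2} and Mostow--Prasad rigidity then apply.

The cusp groups of $N$ are the maximal subgroups that are virtually $\mathbb Z^{n-1}$. Since $n-1\ge2$, they also give cusps of finite volume in $N'$. Remove these cusps from both manifolds, obtaining $N_0$ and $N_0'$. The pairs $(N_0,\pa N_0)$ and $(N'_0,\pa N'_0)$ are homotopy equivalent. So $H_n(N_0',\pa N_0';\mathbb Z_2)\neq0$, and $N_0'$ is compact. \qed

\section{Non-Riemannian space forms}

In this section we prove Theorem \ref{thm3}, which completes the proof of Theorem \ref{thm2}.

Write $\Hy^n=\R\times\Hy^m$, with the metric $dr^2+\cosh^2r\;g_{\Hy^m}$. For a covector $p\,dr+\xi$, put $\mu=|\xi|_{\Hy^m}$. Consider a smooth family of strongly convex curves $\mathcal C_r$ in the $(p,\mu)$-plane, symmetric under $\mu\mapsto-\mu$ and enclosing the origin. It prescribes the unit covectors of a Finsler metric invariant under ${\rm Isom}(\Hy^m)$. The hyperbolic metric corresponds to the ellipses
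\begin{equation}\label{ell}
p^2+\mu^2/\cosh^2r=1 .
\end{equation}
We change these curves for $r>0$ only.

Let $a(\mu)\not\equiv0$ be a smooth, $C^1$-small function with compact support in $(2,3)$. For $\mu>1$, let $\nu(\mu)$ be the solution near $1/\mu$ of
\[ \mu\nu-1=a^2\nu(\mu-\nu). \]
Then $0<\nu<1$ and $\nu'<0$. On the strip $\Pi=\{\mu>1,\ |\tau|<1\}$, put
\begin{equation}\label{tt}
t=t_0(\mu)+{\rm artanh}\,\tau,\qquad\theta={\rm artanh}(\nu\tau),\qquad\text{where }t_0'=-\frac{\mu\nu'a}{1-\nu^2a^2}.
\end{equation}
Differentiating and using the equation for $\nu$, we obtain
\begin{equation}\label{beta}
dt-\mu\,d\theta=\frac{\tau+a}{1-\nu^2\tau^2}\,\beta,\qquad
\beta=\nu(\mu-\nu)\frac{\tau-a}{1-\tau^2}\,d\tau-\mu\nu'\,\frac{1-\nu^2a\tau}{1-\nu^2a^2}\,d\mu .
\end{equation}
For $\mu\notin(2,3)$, this form equals $\bar p\,d\bar r$, where
\[ \sinh^2\bar r=\frac{\mu^2-1}{1-\tau^2},\qquad \bar p=\pm\sqrt{1-\mu^2/\cosh^2\bar r}, \]
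and the sign is that of $\tau$.

Consider the curves $\beta=0$. Along them $\mu$ is a function of $\tau$. It increases where $\tau<a(\mu)$ and decreases where $\tau>a(\mu)$. Because of the denominator $1-\tau^2$, a curve cannot reach $\tau=\pm1$ while $\mu$ stays in a compact subset of $(1,\infty)$. Outside $2<\mu<3$, the curves are level sets of $\bar r$. So each curve is an arc from $(\mu,\tau)=(1,-1)$ to $(1,1)$. On it $\mu$ has a single critical point, a nondegenerate maximum, where $\tau=a(\mu)$.

Define $r>0$ on each arc by letting $\cosh r$ be this maximum. Then $r$ is a smooth submersion on $\Pi$, and (\ref{beta}) defines a smooth function $p$ by
\begin{equation}\label{key}
dt=p\,dr+\mu\,d\theta .
\end{equation}
It vanishes exactly where $\tau=-a$.

In the two regions $\{\mu<2,\ \pm\tau>0\}$ we have $r=\psi_\pm(\bar r)$. Here $\psi_\pm$ are diffeomorphisms of $\R$ equal to the identity for $\bar r\le{\rm arcosh}\,2$. In these regions the arcs $r={\rm const}$, drawn in the $(p,\mu)$-plane, lie on the unit ellipses of the push-forwards of the hyperbolic metric by $\psi_\pm$. Continue them along these ellipses to $\mu=0$ and reflect in the $p$-axis. We obtain closed curves $\mathcal C_r$, equal to (\ref{ell}) for $r\le{\rm arcosh}\,2$. For $r\le0$ we keep (\ref{ell}).

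\begin{prop}\label{model}
The curves $\mathcal C_r$ define a non-Riemannian Finsler metric on $\Hy^n$ with $\K=-1$. It is forward and backward complete and is hyperbolic for $r\le{\rm arcosh}\,2$. A geodesic not contained in $\{r=0\}$ meets this hypersurface at most once.
\end{prop}
\pf By (\ref{key}), $dp\wedge dr=d\theta\wedge d\mu$, which never vanishes. So $p$ is a regular parameter on each arc. Away from the maxima, use $(r,\mu)$ as coordinates. Then $p_\mu=-\theta_r$ and $t_\mu=\mu\theta_\mu$. From (\ref{tt}) and $\beta=0$ we find
\begin{equation}\label{mob}
\theta_\mu=\frac{t_0'}{\mu}+\frac{\nu'}{\nu(\mu-\nu)(1-\nu^2a^2)}\cdot\frac{1-\nu^2a\tau}{\tau-a}.
\end{equation}
For fixed $\mu$, this is a nonconstant M\"obius function of $\tau$. Hence $p_{\mu\mu}=-\theta_{\mu r}\ne0$. At a maximum the curvature of the arc is also nonzero, since the maximum is nondegenerate. Thus $\mathcal C_r$ has nonvanishing curvature, and $\mu$ has just two critical points on it. So it is strongly convex. It meets $\mu=0$ on both sides of the origin, and so defines a Finsler metric.

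Near a covector with $\mu<2$, this metric is a push-forward of the hyperbolic metric, so $\K=-1$ there. Now consider the covectors with $\mu>1$ and $r>0$. Every geodesic lies over a geodesic of $\Hy^m$, say with arc length $\theta'$. Over it, by (\ref{key}), the canonical form is
\[ p\,dr+\mu\,d\theta'=dt+\mu\,d(\theta'-\theta). \]
Hence the geodesics are given by $\mu={\rm const}$ and $\theta'=\theta+{\rm const}$, and their arc length is $t$.

The reflections of $\Hy^m$ fixing such a geodesic split its normal bundle into parallel lines preserved by the curvature operator. On each line, the ratio of two independent Jacobi fields has Schwarzian derivative twice the flag curvature. So the flag curvature is $-1$ if this ratio is a M\"obius function of $\tau=\tanh(t-t_0)$. On a line transverse to the $(r,\theta')$-surface, the Killing fields of $\Hy^m$ give the ratio $e^{2\theta}=(1+\nu\tau)/(1-\nu\tau)$. On the line tangent to this surface, translating $\theta'$ and varying $\mu$ give the ratio (\ref{mob}). Both are M\"obius functions of $\tau$. Thus $\K=-1$.

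Along these geodesics $t$ ranges over all of $\R$, and $r>0$. Every other geodesic is a hyperbolic geodesic or its image under $\psi_+$ or $\psi_-$. This proves completeness and the last assertion.

Finally, if $a(\mu)\ne0$, then at the top of the corresponding arc $\tau+a=2a\ne0$, so $p\ne0$. This cannot happen for an ellipse centered at the origin and symmetric under $\mu\mapsto-\mu$. So the metric is not Riemannian. \qed

\noindent{\it Proof of Theorem \ref{thm3}}: Since $\Gamma$ is torsion-free and of the second kind, there is a closed half-space whose $\Gamma$-translates are pairwise disjoint and locally finite. Identify it with $\{r\ge0\}$. Put the metric of Proposition \ref{model} on it and on its translates, and keep the hyperbolic metric elsewhere. The result is smooth, $\Gamma$-invariant and non-Riemannian, with $\K=-1$.

A geodesic that enters one of the half-spaces stays there for all later time. One that leaves has been there for all earlier time. So each geodesic meets at most two of them and is defined on all of $\R$. The quotient metric has the required properties. \qed

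\begin{thebibliography}{BCS}
\bibitem[AZ]{AZ} H. Akbar-Zadeh, {\it Sur les espaces de Finsler \`a courbures sectionnelles constantes}, Acad. Roy. Belg. Bull. Cl. Sci. {\bf 74} (1988).
\bibitem[BCS]{BCS} D. Bao, S.S. Chern and Z. Shen, {\it An Introduction to Riemann--Finsler Geometry}, Springer, 2000.
\bibitem[BRS]{BRS} D. Bao, C. Robles and Z. Shen, {\it Zermelo navigation on Riemannian manifolds}, J. Differential Geom. {\bf 66} (2004).
\bibitem[BFL]{BFL} Y. Benoist, P. Foulon and F. Labourie, {\it Flots d'Anosov \`a distributions stable et instable diff\'erentiables}, J. Amer. Math. Soc. {\bf 5} (1992).
\bibitem[Br]{Br} R. Bryant, {\it Some remarks on Finsler manifolds with constant flag curvature}, Houston J. Math. {\bf 28} (2002).
\bibitem[CS]{CS} T. Coulhon and L. Saloff-Coste, {\it Isop\'erim\'etrie pour les groupes et les vari\'et\'es}, Rev. Mat. Iberoamericana {\bf 9} (1993).
\bibitem[DW]{DW} L. van den Dries and A.J. Wilkie, {\it Gromov's theorem on groups of polynomial growth and elementary logic}, J. Algebra {\bf 89} (1984).
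\bibitem[Gr]{Gr} M. Gromov, {\it Groups of polynomial growth and expanding maps}, Publ. Math. IH\'ES {\bf 53} (1981).
\bibitem[Ka]{Ka} M. Kanai, {\it Geodesic flows of negatively curved manifolds with smooth stable and unstable foliations}, Ergodic Theory Dynam. Systems {\bf 8} (1988).
\bibitem[Li]{Li} B. Li, {\it On the classification of projectively flat Finsler metrics with constant flag curvature}, Adv. Math. {\bf 257} (2014).
\bibitem[LLZ]{LLZ} B. Li, K. Liu and L. Zhang, {\it One-fibre determination and maximal domains for projectively flat Finsler metrics}, arXiv:2611.39656.
\bibitem[LZ]{LZ} B. Li and W. Zhao, {\it Hilbert's fourth problem in the constant curvature setting}, preprint, 2025.
\bibitem[Mi]{Mi} J. Milnor, {\it A note on curvature and fundamental group}, J. Differential Geom. {\bf 2} (1968).
\bibitem[MS]{MS} P. Mounoud and S. Suhr, {\it On spacelike Zoll surfaces with symmetries}, J. Differential Geom. {\bf 102} (2016).
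\bibitem[No]{No} K. Nomizu, {\it On local and global existence of Killing vector fields}, Ann. of Math. {\bf 72} (1960).
\bibitem[Ra]{Ra} J. Ratcliffe, {\it Foundations of Hyperbolic Manifolds}, Springer, 1994.
\bibitem[Sh1]{Sh1} Z. Shen, {\it Projectively flat Finsler metrics of constant flag curvature}, Trans. Amer. Math. Soc. {\bf 355} (2003); arXiv:math/0109178.
\bibitem[Sh2]{Sh2} Z. Shen, {\it Lectures on Finsler Geometry}, World Scientific, 2001.
\bibitem[Si]{Si} I.M. Singer, {\it Infinitesimally homogeneous spaces}, Comm. Pure Appl. Math. {\bf 13} (1960).
\bibitem[SM]{SM} E. Soci\'e-M\'ethou, {\it Caract\'erisation des ellipso\"{\i}des par leurs groupes d'automorphismes}, Ann. Sci. \'Ecole Norm. Sup. {\bf 35} (2002).
\bibitem[St]{St} J. Stallings, {\it On torsion-free groups with infinitely many ends}, Ann. of Math. {\bf 88} (1968).
\bibitem[Wo]{Wo} J.A. Wolf, {\it Spaces of Constant Curvature}, McGraw-Hill, 1967.
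\end{thebibliography}

\end{document}
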